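# The Price of Delay-free Parameters: Exactness and Optimal Rates in Asynchronous Distributed Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some asynchronous fixed-point methods for consensus optimization converge with constant parameters chosen without any knowledge of the delays. On general networks they stop at a biased point, and their rates are not accelerated. This paper determines how much of this is unavoidable for methods that apply a fixed linear rule, with gradient or proximal evaluations, to the latest received messages. We prove that the optimal number of epochs for reaching accuracy $\epsilon$, over networks with $n$ nodes and diameter at most $\Delta$ and problems with condition number $\kappa$, is $\Theta(\min\{\Delta\kappa,\sqrt{n\Delta\kappa}\}\log(1/\epsilon))$ as $\epsilon\to0$. The upper bound is attained by exact methods under total asynchrony. The lower bound allows any finite amount of memory and local computation, and it rules out acceleration on every network with $n\ge\kappa$. We also prove that methods which communicate through an averaging matrix with constant diagonal cannot be both exact and delay-free, unless each node stores about as many vectors as the matrix has distinct eigenvalues.

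## I. Introduction

In distributed optimization, a network of nodes minimizes a sum of private cost functions by exchanging messages between neighbors. Synchronous algorithms do so in rounds, and every round lasts as long as its slowest participant. In the classical asynchronous alternative [2], [3], a node that wakes up applies a fixed update rule to the values it has last received. It keeps no round counter, waits for nobody, and need not know whether a message is new.

The difficulty lies in choosing the parameters. Exact asynchronous versions of EXTRA and gradient tracking [4], [5] use step-sizes that shrink with a bound on the delays. *Delay-free* parameters, which work for all delays at once, were obtained by Mishchenko, Iutzeler, and Malick [6] for star networks. Wu, Liu, Magnússon, and Johansson [1] obtained them on general networks for two variants of decentralized gradient descent (DGD), but these variants converge to a point that is not the optimum. The guarantees in both works grow at least linearly with the condition number $\kappa$, whereas synchronous methods achieve $\sqrt\kappa$ [7].

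This leaves two questions. Can the bias be removed while the parameters stay delay-free? And how fast can an exact delay-free method be? We answer both for smooth, strongly convex problems and the class of all linear constant-coefficient methods. Our contributions are as follows.

1. We show that the usual remedies for the bias fail under *every* tuning. A method that communicates through an averaging matrix with constant diagonal and $\nu$ distinct eigenvalues needs at least $\nu-2$ vectors per node to be exact and delay-free, and $\nu+2$ suffice (Theorem 1).
2. We give exact, delay-free methods for every connected network. Under total asynchrony they reduce the error by a constant factor every $O(\min\{\Delta\kappa,\sqrt{n\Delta\kappa}\})$ epochs (Theorems 2 and 3).
3. We prove a matching lower bound, which is our main result (Theorems 4 and 5). In particular, no method in the class is accelerated when $n\ge\kappa$, even on a complete graph.

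The negative results concern this class of methods, and do not cover protocols that count rounds and wait. Our accelerated method uses long messages. Its purpose is to show that the lower bound is tight for small networks too.

### Paper Organization and Notation

Section II describes the problem and the class of methods. Section III treats methods based on averaging matrices, Section IV presents the exact methods, and Section V proves their optimality. Section VI concludes, and the proofs are in the Appendix.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\otimes$ for the Kronecker product, $e_i$ for a coordinate vector, and $[q]$ for $\{1,\dots,q\}$. Also, $\operatorname{prox}_f(x)=\arg\min_y f(y)+\frac12\|y-x\|^2$.

## II. Problem Formulation and Stationary Methods

### A. Consensus Optimization

The nodes of a network $\mathcal G$ seek the solution $x^\star$ of
$$\underset{x\in\mathbb R^d}{\text{minimize}}\quad \frac1n\sum_{i=1}^n f_i(x),$$
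where only node $i$ knows $f_i$. Let $\mathcal N_i$ be the set of neighbors of $i$, and let $\bar{\mathcal N}_i=\mathcal N_i\cup\{i\}$. The next two assumptions hold throughout.

**Assumption 1.** $\mathcal G$ is undirected and connected, with $n\ge2$ nodes and diameter $\Delta$.

**Assumption 2.** Each $f_i$ is $\mu$-strongly convex and $L$-smooth, and $\kappa=L/\mu\ge2$.

We measure the size of a problem by $R=\max_i\|\nabla f_i(0)\|/\mu$. Then $\|x^\star\|\le R$ and $\|\nabla f_i(x^\star)\|\le 2LR$.

### B. Stationary Methods

**Definition 1 (stationary method).** Node $i$ holds a state $z_i$ consisting of $p$ *registers* in $\mathbb R^d$. All registers start at zero, and the first is the estimate $x_i$. The update map $\Phi_i$ acts on $(z_j)_{j\in\bar{\mathcal N}_i}$ through a fixed finite list of instructions. Each instruction either forms a linear combination of available vectors with constant real coefficients, or evaluates $\nabla f_i$ or $\operatorname{prox}_{\gamma f_i}$ with a constant $\gamma>0$. The number $p$ and the instructions may depend arbitrarily on $\mathcal G,i,\mu,L$, but on nothing else.

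The class contains the constant-parameter forms of DGD, EXTRA [9], gradient tracking [10], decentralized ADMM, and their momentum variants. A gradient tracker is initialized by means of an extra register that holds the previous gradient.

We use the execution model of [1], [3]:
$$z_i^{k+1}=\begin{cases}\Phi_i\big((z_j^{s_{ij}^k})_{j\in\bar{\mathcal N}_i}\big),&k\in\mathcal K_i,\\ z_i^k,&\text{otherwise},\end{cases}\tag{1}$$
where $0\le s_{ij}^k\le k$ and $s_{ii}^k=k$. The activation sets $\mathcal K_i$ and the read indices $s_{ij}^k$ form the *schedule*.

**Assumption 3 (total asynchrony).** Every $\mathcal K_i$ is infinite, and $s_{ij}^k\to\infty$ as $k\to\infty$.

A schedule is *partially asynchronous* if the gaps in each $\mathcal K_i$ and the delays $k-s_{ij}^k$ are bounded.

As in [1], [6], time is measured in *epochs*. Let $k^0=0$. Let $k^{m+1}$ be the first index from which on every node's state is the result of an update whose read indices were all at least $k^m$. In a synchronous execution, $k^m=m$.

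**Definition 2 (time constant).** A stationary method has *time constant* $T$ if there is a $C\ge1$ such that
$$\|x_i^k-x^\star\|\le C\,R\,e^{-m/T}\qquad\text{for all } i,\ m,\ \text{and } k\ge k^m,\tag{2}$$
for every dimension $d$, every problem, and every schedule satisfying Assumption 3. The constant $C$ may depend arbitrarily on $\mathcal G,\mu,L$.

Such a method is exact and delay-free. A standard sufficient condition [1], [3] is that $\Phi=(\Phi_i)$ is a *pseudo-contraction*:
$$\|\Phi(z)-z^\star\|_\omega\le\rho\|z-z^\star\|_\omega\quad\text{for all } z,\qquad\rho<1.\tag{3}$$
Here $\|z\|_\omega$ is the largest ratio of the norm of a register to a positive weight assigned to that register. By induction, (3) gives $\|z^k-z^\star\|_\omega\le\rho^m\|z^\star\|_\omega$ for $k\ge k^m$.

## III. An Exactness Barrier for Mixing Methods

An *averaging matrix* $W$ is a symmetric, doubly stochastic matrix with $w_{ij}>0$ exactly when $j\in\bar{\mathcal N}_i$. A stationary method is a *mixing method* for $W$ if all nodes use the same instructions, and these access only $z_i$ and $\sum_{j\in\mathcal N_i}w_{ij}z_j$. This is the usual template for decentralized algorithms; see [11]. The coefficients may be tuned to $W$.

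**Theorem 1.** Let $W$ be an averaging matrix with equal diagonal entries and $\nu$ distinct eigenvalues.

(i) For every mixing method with $p\le\nu-3$, there are scalar costs $f_i(x)=\frac\mu2(x-b_i)^2$ and a partially asynchronous schedule under which $z^k$ either does not converge, or converges to a point with $x_i\ne x^\star$ for some $i$. In this schedule all nodes update at every iteration, and $s_{ij}^k=s(k)$ for all $j\ne i$, with $s$ nondecreasing.

(ii) Some mixing method with $p=\nu+2$ has a finite time constant.

*Proof.* See Appendix A. ∎

A ring with weights $1/3$ has $\nu=\lfloor n/2\rfloor+1$. Hence every mixing method with $p$ registers fails on the ring with $2p+4$ nodes, even for averaging and with messages delivered in order. The dependence of gradient-tracking step-sizes on a delay bound is therefore not a weakness of their analysis. Within this template and with few registers, the bias in [1] is a necessary cost of delay-free convergence.

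## IV. Exact Delay-free Methods

### A. Algorithm Description

We avoid the barrier by routing messages along a breadth-first spanning tree rooted at node 1. Let $\operatorname{par}(i)$ be the parent of $i$. In both algorithms, right-hand sides refer to the values held or received before the activation.

**Algorithm 1.** Node $i$ holds $x_i$ and $u_i$. When activated, it sets
$$u_i\leftarrow\frac1n\Big(x_i-\frac1L\nabla f_i(x_i)\Big)+\sum_{j:\,\operatorname{par}(j)=i}u_j,\qquad x_i\leftarrow\begin{cases}u_1,&i=1,\\ x_{\operatorname{par}(i)},&i\neq1.\end{cases}$$

This is a direct multi-hop version of the averaging of iterates in [6].

The second algorithm uses $M=\lceil(2n-1)/\Delta\rceil\le3n/\Delta$ closed walks, called *tours*. A depth-first traversal of the tree has $2n-1$ positions. Mark the first position of each node, and cut the traversal into $M$ pieces of at most $\Delta$ positions. Join both ends of each piece to the root by shortest paths. Each tour then has at most $3\Delta$ positions. The sets $\mathcal C_c$ of nodes marked on tour $c$ partition the nodes, and $|\mathcal C_c|\le\Delta\le3n/M$.

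Let $J=\frac1n\mathbf 1\mathbf 1^T\otimes I_d$, $K=I-J$, and $\gamma=1/\sqrt{M\mu L}$. For $\xi=(\xi_1,\dots,\xi_n)\in\mathbb R^{nd}$, define
$$\Psi_i(\xi)=\frac M8J\big(e_i\otimes(\xi_i-\operatorname{prox}_{\gamma f_i}(\xi_i))\big)+\frac18K\big(e_i\otimes\operatorname{prox}_{\gamma f_i}(\xi_i)\big).$$

**Algorithm 2.** The root holds $\xi\in\mathbb R^{nd}$. Every position of every tour has a *slot* $(\xi',y)\in\mathbb R^{nd}\times\mathbb R^{nd}$, held by the node at that position. When activated, node $i$ does the following.

1. It copies into each of its slots the preceding slot of the same tour. The first slot of a tour copies $(\xi,\xi)$.
2. In its marked slot, it then replaces $y$ by $y-\Psi_i(\xi')$, using the values just copied.
3. If $i\ne1$, it sets $x_i\leftarrow x_{\operatorname{par}(i)}$. If $i=1$, it sets $x_1\leftarrow\frac1n\sum_j\xi_j$ and replaces $\xi$ by the average of $y$ over the last slots of the $M$ tours.

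The scaling of $\gamma$ comes from Point-SAGA [12]. Here, however, nothing is sampled, and the schedule may hand a different old copy of $\xi$ to each tour.

### B. Convergence Analysis

**Theorem 2.** Algorithm 1 has time constant $(2\Delta+2)\kappa$.

*Proof.* See Appendix B. ∎

**Theorem 3.** If $M\le\kappa$, then Algorithm 2 has time constant $384\Delta\sqrt{M\kappa}\le666\sqrt{n\Delta\kappa}$.

*Proof.* See Appendix C. ∎

Theorem 3 holds because averaging copies that disagree lowers the squared error by their variance. This gain pays for the inconsistency between the tours.

## V. The Optimal Rate of Delay-free Methods

### A. Lower Bound

**Theorem 4.** There is an absolute constant $c>0$ with the following property. Suppose that $\mathcal G$ contains $M\ge2$ disjoint sets of at least $n/(3M)$ nodes each, at mutual distance at least $\delta\in\mathbb N$. Then every time constant of every stationary method on $\mathcal G$ satisfies
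$$T\ge c\,\delta\min\{\kappa,\sqrt{M\kappa}\}.$$
In particular, $T\ge c\min\{\kappa,\sqrt{n\kappa}\}$ on every network. Both bounds hold even if (2) is required only for quadratic problems and partially asynchronous schedules.

*Proof.* See Appendix E. ∎

**Theorem 5 (optimal rate).** Let $1\le\Delta\le n-1$. Every network with $n$ nodes and diameter at most $\Delta$ admits a stationary method with
$$T\le666\min\{\Delta\kappa,\sqrt{n\Delta\kappa}\}.$$
On some such network, every stationary method has $T\ge c'\min\{\Delta\kappa,\sqrt{n\Delta\kappa}\}$, where $c'>0$ is an absolute constant.

*Proof.* See Appendix F. ∎

The lower bound rests on a structural property of delay-free methods. Consider the problems
$$f_i(x)=\frac\mu2\|x-b\|^2+\frac{L-\mu}2\,x^TP_ix,\qquad\|b\|=1,\tag{4}$$
where the $P_i$ are orthogonal projections. They have $R=1$.

A *walk* is a sequence $w=(i_0,\dots,i_t)$ with $i_{j-1}\in\mathcal N_{i_j}$ and $i_t=1$. Its length is $|w|=t$. For $I\subseteq\{0,\dots,t\}$, let $P_{w,I}$ be the product that applies the $P_{i_j}$, $j\in I$, in order of increasing $j$.

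**Lemma 1 (walk expansion).** Suppose that a stationary method satisfies (2) on the problems (4) for all partially asynchronous schedules. Then there are real numbers $\gamma_{w,I}$, independent of $d$, $b$ and the $P_i$, such that the vectors $y_w=\sum_I\gamma_{w,I}P_{w,I}b$ satisfy
$$\Big|\Big\langle v,\;x^\star-\sum_{|w|<t}y_w\Big\rangle\Big|\le Ce^{-t/T},\qquad\sum_{|w|=t}|\langle v,y_w\rangle|\le2Ce^{-t/T}\tag{5}$$
for all $t\ge0$ and all unit vectors $v$.

*Proof.* See Appendix D. ∎

A synchronous method may rely on cancellation between different walks. By (5), a delay-free method cannot. Each walk meets the cost functions one at a time, so we build a problem on which every short walk makes little progress.

### B. Comparison with Related Methods

***Delay-dependent parameters.*** The methods in [4], [5] are exact once a delay bound is known. For one function and a fixed delay, [15] shows that the heavy-ball and Nesterov methods lose their $\sqrt\kappa$ rate. It then recovers that rate with parameters tuned to the delay, matching the lower bound of [16]. Theorem 4 shows that on large networks no stationary method achieves this with delay-free parameters.

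***Delay-free parameters.*** Algorithm 1 removes the bias of [1] and the star topology of [6], and Algorithm 2 improves their dependence on $\kappa$. Theorem 4 shows that the rate of [6] has the optimal order when $n\ge\kappa$. On the other hand, [1] and [6] also cover nonsmooth terms and merely convex costs, which we do not treat.

***Methods outside the class.*** A synchronizer [8] transfers the synchronous rate $\Delta\sqrt\kappa$ of [7] to epochs, by numbering rounds and waiting. By Theorem 5, doing without such control logic costs a factor of order $\min\{\sqrt\kappa,\sqrt{n/\Delta}\}$ in the worst case. Exact convergence is also known through push-sum dual ascent, which divides by evolving weights [18]. For constant delays in continuous time, it is known through link-specific scattering variables [17].

***Lower bounds.*** Chazan and Miranker [2] proved that a componentwise linear iteration converges under all delays only if the entrywise absolute value of its matrix is stable. Lemma 1 is a quantitative block version of their idea, which needs only a guarantee on one output from one initial state. Qu and Li [10] ruled out exact linear convergence for synchronous methods of DGD type. Our hard problem develops the chain constructions of [7], [13]. The quantity $\sqrt{n\kappa}$ also appears in [14], but there it counts single oracle calls, whereas one epoch allows arbitrarily many calls at all nodes. To our knowledge, Theorems 1 and 3–5 are new.

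## VI. Conclusion

Delay-free stationary methods can be exact on every network, and their optimal worst-case time constant is $\Theta(\min\{\Delta\kappa,\sqrt{n\Delta\kappa}\})$ epochs. Exactness is out of reach for mixing methods with few registers. Two questions remain open. One is whether the accelerated rate can be attained with a constant number of vectors per message. The other is whether Theorem 4 survives in-order delivery, since its proof uses the reordering that model (1) permits.

## Appendix

### A. Proof of Theorem 1

**Part (i).** Suppose, to the contrary, that $z^k$ converges and $x_i^k\to x^\star$ for all $b$ and all schedules of the stated type. Let $\hat W=(W-w_{11}I)/(1-w_{11})$. On these problems the update is
$$z_i\leftarrow Az_i+B\sum_j\hat w_{ij}z_j+b_ig,\qquad x_i=\ell z_i,$$
with fixed $A,B\in\mathbb R^{p\times p}$, a fixed column $g$, and a fixed row $\ell$. If $\hat Wb=\lambda b$, then $z_i^k=b_iy^k$, where
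$$y^{k+1}=Ay^k+\lambda By^{s(k)}+g,\qquad y^0=0.$$
So for every eigenvalue $\lambda$ of $\hat W$, the sequence $y^k$ converges and $\ell y^k\to\varphi(\lambda)$. Here $\varphi(1)=1$, and $\varphi(\lambda)=0$ otherwise.

Restrict to the smallest subspace that contains $g$ and is invariant under $A$ and $B$. This does not increase $p$, so we may assume that
$$\text{no proper subspace containing } g \text{ is invariant under both } A \text{ and } B.\tag{6}$$
Write $A_\lambda=A+\lambda B$.

**Step 1: arbitrary initial points.** Fix an eigenvalue $\lambda\ne0$ of $\hat W$. Let $S$ be the span of all $y^k$ over all admissible schedules. It contains $y^1=g$, and it is also spanned by the increments $y^k-y^{k-1}$.

Whatever the past, both $s(k)=k$ and $s(k)=k-1$ are admissible for $k\ge1$. The first choice gives $A_\lambda S\subseteq S$. The difference of the two gives $BS\subseteq S$. Hence $S=\mathbb R^p$ by (6).

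Continuing a schedule from an index $k_0$ with $s(k)=\max\{k-\tau,k_0\}$ runs the recursion
$$y^{k+1}=Ay^k+\lambda By^{\max\{k-\tau,0\}}+g\tag{7}$$
from the point reached at $k_0$. The initial points for which (7) converges with $\ell y^k\to\varphi(\lambda)$ form an affine subspace. This subspace contains $0$ and a spanning set, so it is all of $\mathbb R^p$. This holds for every $\tau\ge0$.

**Step 2: $A_\lambda$ has spectral radius at most 1 for all complex $|\lambda|\le1$.** Take $\lambda=1$ and $\tau\ge1$ in (7). The increments $d^k=y^{k+1}-y^k$ are bounded and satisfy $d^{k+1}=Ad^k+Bd^{k-\tau}$, with $d^k=0$ for $k<0$. For $|\zeta|>1$, therefore,
$$(\zeta I-A-\zeta^{-\tau}B)\sum_{k\ge0}\zeta^{-k}d^k=\zeta\big((A_1-I)y^0+g\big).$$
Let $\pi$ be a left null vector of the matrix on the left. Since $y^0$ is arbitrary, $\pi g=0$ and $\pi(A+B)=\pi$. Then $(1-\zeta^{-\tau})\pi B=(1-\zeta)\pi$. So the kernel of $\pi$ contains $g$ and is invariant under $A$ and $B$, and (6) gives $\pi=0$.

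Put $Q(u,v)=\det(I-uA-vB)$. We have shown that $Q(u,u^{\tau+1})$ has no zero in $|u|<1$. It equals 1 at $u=0$. By Jensen's formula, $\log|Q(u,u^{\tau+1})|$ has mean zero on $|u|=1$.

The Boyd–Lawton theorem [22], [23] states that, for any nonzero polynomial $Q$, these means converge as $\tau\to\infty$ to the mean of $\log|Q|$ over the torus $|u|=|v|=1$. So the torus mean is zero. Substitute $v=\lambda u$ and apply Jensen's formula again. The continuous nonnegative function
$$\lambda\mapsto\sum_{\zeta\text{ eigenvalue of }A_\lambda}\max\{0,\log|\zeta|\}$$
then has mean zero on $|\lambda|=1$, and so vanishes there.

Thus $|\operatorname{tr}A_\lambda^j|\le p$ for all $j$ on the unit circle. By the maximum principle the same holds in the disc, which proves the claim.

**Step 3: a rank bound.** Let $r$ be the maximum, over $\lambda\in\mathbb C$, of the number of eigenvalues of $A_\lambda$ that differ from 1, counted with multiplicity. This maximum is attained for all but finitely many $\lambda$. Define
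$$N(\lambda)=\begin{pmatrix}I-A_\lambda&g\\ \ell&0\end{pmatrix}.$$
Let $\lambda\ne0$ be an eigenvalue of $\hat W$. Step 1 with $\tau=0$ yields three facts:

- the eigenvalue 1 of $A_\lambda$, if present, is semisimple;
- $g=(I-A_\lambda)y$ for some $y$ with $\ell y=\varphi(\lambda)$;
- $\ell$ vanishes on the null space of $I-A_\lambda$.

Row and column operations therefore reduce $N(\lambda)$ to $\operatorname{diag}(I-A_\lambda,-\varphi(\lambda))$. Hence $\operatorname{rank}N(\lambda)\le r$ at every eigenvalue of $\hat W$ outside $\{0,1\}$. There are at least $\nu-2\ge p+1$ of these, and the minors of $N(\lambda)$ have degree at most $p$. So $\operatorname{rank}N(\lambda)\le r$ for all $\lambda$.

**Step 4: contradiction.** Choose a basis in which $A_1=\operatorname{diag}(I_a,A')$ with $I-A'$ invertible. Let $B_0$ be the leading $a\times a$ block of $B$. By Step 3 and $\varphi(1)=1$, we have $N(1)=\operatorname{diag}(0_a,N')$, with $N'$ invertible of order $p-a+1$. For $\lambda$ near 1, the Schur complement of the trailing block of $N(\lambda)$ is $(1-\lambda)B_0+O(|1-\lambda|^2)$. Therefore
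$$r\ge p-a+1+\operatorname{rank}B_0.$$

Since the eigenvalue 1 of $A_1$ is semisimple, the $a$ eigenvalues of $A_\lambda$ near 1 are Puiseux series of the form $1+\beta(\lambda-1)+o(|\lambda-1|)$, where $\beta$ runs through the eigenvalues of $B_0$ [24, Ch. II, Thm. 2.3]. At least $a-\operatorname{rank}B_0\ge p-r+1$ of them have $\beta=0$. At most $p-r$ of them are identically 1. So one of them is
$$\zeta(\lambda)=1+c_1(1-\lambda)^\chi(1+o(1)),\qquad c_1\ne0,\quad\chi>1.$$
Because $\chi>1$, some angle $|\phi|<\pi/2$ has $\operatorname{Re}(c_1e^{\mathrm i\chi\phi})>0$. For $\lambda=1-\varepsilon e^{\mathrm i\phi}$ and small $\varepsilon>0$, we get $|\lambda|<1$ and $|\zeta(\lambda)|>1$. This contradicts Step 2.

**Part (ii).** For $\theta\in(0,1)$, let $h(\lambda)=\sum_{l<\nu}h_l\lambda^l$ be the polynomial that vanishes at 1 and equals $(1-\theta)/(1-\theta\lambda)$ at the other eigenvalues of $W$. Then
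$$(1-\theta)(I-\theta W)^{-1}-h(W)=\tfrac1n\mathbf 1\mathbf 1^T,$$
and $h_l\to0$ as $\theta\to1$. In stacked notation, use the updates
$$u_0\leftarrow x-\tfrac1L\nabla f(x),\qquad u_l\leftarrow Wu_{l-1}\quad(1\le l<\nu),$$
$$v\leftarrow\theta Wv+(1-\theta)u_0,\qquad x\leftarrow v-\sum_lh_lu_l.$$
They have a fixed point of size $O(R)$ with all $x_i=x^\star$.

A gradient step is $q$-Lipschitz with $q=1-1/\kappa$. Give $x$, $u_l$ and $v$ the weights $1$, $q+(l+1)\varepsilon$ and $q+2\varepsilon$, where $\varepsilon=(1-q)/3$. If $\|z-z^\star\|_\omega\le1$, then the new errors in $u_l$ and $v$ are at most $q+l\varepsilon$ and $q+(1+\theta)\varepsilon$, which are below their weights. The new error in $x$ is at most $q+2\varepsilon+\sum_l|h_l|(q+(l+1)\varepsilon)$, which is below 1 for $\theta$ near 1. So (3) holds. ∎

### B. Proof of Theorem 2

Let $D_i\le\Delta$ be the depth of node $i$, and let $n_i$ be the size of its subtree. A fixed point is given by $x_i^\star=x^\star$ and
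$$u_i^\star=\frac1n\sum_{j\text{ in the subtree of }i}\Big(x^\star-\frac1L\nabla f_j(x^\star)\Big),$$
since $u_1^\star=x^\star$. It has size $O(R)$.

Put $\rho=(1-1/\kappa)^{1/(2\Delta+2)}$. Give $x_i$ the weight $\rho^{-D_i}$ and $u_i$ the weight $\frac{n_i}n\rho^{D_i+1}$. Suppose that $\|z-z^\star\|_\omega\le1$. The new error in $x_i$ is at most $\rho^{1-D_i}$, including at the root. The new error in $u_i$ is at most
$$\frac1n\rho^{2\Delta+2}\rho^{-D_i}+\frac{n_i-1}n\rho^{D_i+2}\le\frac{n_i}n\rho^{D_i+2}.$$
These estimates scale with $\|z-z^\star\|_\omega$, so (3) holds. Finally, $\rho\le e^{-1/((2\Delta+2)\kappa)}$. ∎

### C. Proof of Theorem 3

Define $\xi_i^\star=x^\star+\gamma\nabla f_i(x^\star)$ and $\varepsilon=1/\sqrt{M\kappa}$. Use the norm $\|u\|_*^2=\|Ju\|^2+M\|Ku\|^2$.

**Step 1: contraction with inconsistent copies.** For arbitrary $\xi^{(1)},\dots,\xi^{(M)}$, let
$$\xi^+=\frac1M\sum_c\Big(\xi^{(c)}-\sum_{i\in\mathcal C_c}\Psi_i(\xi^{(c)})\Big).\tag{8}$$
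We claim that
$$\|\xi^+-\xi^\star\|_*^2\le\Big(1-\frac\varepsilon{48}\Big)\frac1M\sum_c\|\xi^{(c)}-\xi^\star\|_*^2.\tag{9}$$

Let $u^c=\xi^{(c)}-\xi^\star$, with mean $\bar u$ and variance $V=\frac1M\sum_c\|u^c-\bar u\|_*^2$. Define $x,g,e\in\mathbb R^{nd}$ blockwise, for $i\in\mathcal C_c$, by
$$x_i=\operatorname{prox}_{\gamma f_i}(\xi_i^{(c)})-x^\star,\qquad g_i=u_i^c-x_i,\qquad e_i=u_i^c-\bar u_i.$$
Then $\bar u=x+g-e$ and $g_i=\gamma(\nabla f_i(x^\star+x_i)-\nabla f_i(x^\star))$. Strong convexity and cocoercivity give
$$\langle x,g\rangle\ge\varepsilon\|x\|^2,\qquad\langle x,g\rangle\ge M\varepsilon\|g\|^2.\tag{10}$$
For any $u$, the restriction of $u$ to the blocks in $\mathcal C_c$ has norm at most $\sqrt{3/M}\,\|Ju\|+\|Ku\|\le2\|u\|_*/\sqrt M$. Hence $\|e\|^2\le4V$.

Put $D=Jg+Kx$. Since $\sum_i\nabla f_i(x^\star)=0$, we have
$$\xi^+-\xi^\star=\bar u-\tfrac18(Jg+Kx/M).$$
Also $\langle x+g,D\rangle=\|D\|^2+\langle x,g\rangle$. Using $2\langle e,D\rangle\le\|e\|^2+\|D\|^2$, we obtain
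$$\begin{aligned}\|\xi^+-\xi^\star\|_*^2&\le\|\bar u\|_*^2-\tfrac14\langle\bar u,D\rangle+\tfrac1{64}\|D\|^2\\&\le\|\bar u\|_*^2+\tfrac18\|e\|^2-\tfrac1{16}\big(\|D\|^2+2\langle x,g\rangle\big).\end{aligned}$$
Next, $\bar u=(Jx+Kg)+D-e$. By (10) and $M\varepsilon\le1$,
$$\frac\varepsilon3\|\bar u\|_*^2\le\varepsilon\big(\|x\|^2+M\|g\|^2+M\|D\|^2+M\|e\|^2\big)\le2\langle x,g\rangle+\|D\|^2+\|e\|^2.$$
Combining the last two displays gives
$$\|\xi^+-\xi^\star\|_*^2\le\Big(1-\frac\varepsilon{48}\Big)\|\bar u\|_*^2+\frac3{16}\|e\|^2\le\Big(1-\frac\varepsilon{48}\Big)\big(\|\bar u\|_*^2+V\big),$$
which is (9).

**Step 2: epochs.** Let $\rho=\sqrt{1-\varepsilon/48}$. Each update of $\xi$ has the form (8), with earlier values of $\xi$ as the $\xi^{(c)}$. The only exception is a pair that descends from the initial content of a slot. Such a pair corresponds to $\xi^{(c)}=0$ with some terms $\Psi_i(0)$ missing. These terms have total norm at most $C_1R$, where $C_1$ depends only on $\mathcal G,\mu,L$. By induction on $k$,
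$$\|\xi^k-\xi^\star\|_*\le\|\xi^\star\|_*+C_1R/(1-\rho)=O(R).$$

For $k\ge k^{m+j}$, the $j$th slot of each tour descends from a value of $\xi$ with index at least $k^m$. By (9), the quantity $\sup_{k\ge k^m}\|\xi^k-\xi^\star\|_*$ therefore shrinks by the factor $\rho\le e^{-\varepsilon/96}$ whenever $m$ increases by $3\Delta+1\le4\Delta$. The blocks of $\xi^\star$ average to $x^\star$, and the estimates $x_i$ lag behind $\xi$ by at most $\Delta+1$ epochs. This proves (2) with $T=384\Delta/\varepsilon$. ∎

### D. Proof of Lemma 1

**Step 1: the coefficients.** For (4), both oracles are affine maps whose coefficients are combinations of $P_i$ and $I-P_i$. Hence $\Phi_i(z)=\sum_j\Phi_{ij}z_j+g_i$, where
$$\Phi_{ij}=A_{ij}\otimes(I-P_i)+B_{ij}\otimes P_i,\qquad g_i=a_i\otimes b+a_i'\otimes P_ib,$$
and $A_{ij},B_{ij},a_i,a_i'$ depend only on the method. Let $Y_w(\lambda)$ be the first register of
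$$(I-\lambda\Phi_{i_ti_t})^{-1}\Phi_{i_ti_{t-1}}(I-\lambda\Phi_{i_{t-1}i_{t-1}})^{-1}\cdots\Phi_{i_1i_0}(I-\lambda\Phi_{i_0i_0})^{-1}g_{i_0}.\tag{11}$$
Each inverse equals $(I-\lambda A_{ii})^{-1}\otimes(I-P_i)+(I-\lambda B_{ii})^{-1}\otimes P_i$. So
$$Y_w(\lambda)=\sum_I\Gamma_{w,I}(\lambda)P_{w,I}b,$$
with rational functions $\Gamma_{w,I}$ that depend only on the method. Define $\gamma_{w,I}$ as the constant term in the Laurent expansion of $\Gamma_{w,I}$ at $\lambda=1$.

**Step 2: removing modes that do not affect the output.** Fix a problem and a unit vector $v$, and let $\ell z=\langle v,x_1\rangle$. Let $\hat S_i$ be the affine map that updates node $i$ alone, without delay, and let $S_i$ be its linear part. Let $\mathcal R$ be the set of states reached from 0 by finite products of the $\hat S_i$. We identify a vector at node $i$ with the state that is zero at all other nodes. Define
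$$U_i=\operatorname{span}\{\hat S_iz-z:z\in\mathcal R\},$$
$$N_i=\{u\in U_i:\ \ell S_{j_r}\cdots S_{j_1}u=0\text{ for all }r\ge0\text{ and all }j_1,\dots,j_r\}.$$

We have $\operatorname{span}\mathcal R=\bigoplus_iU_i$ and $g_i=\hat S_i0\in U_i$. So this span is invariant under every $S_i$, which gives $\Phi_{ij}U_j\subseteq U_i$. For $u\in N_j$, we have $S_ju=\Phi_{jj}u$, and $S_iu=u+\Phi_{ij}u$ when $i\ne j$. Hence $\Phi_{ij}N_j\subseteq N_i$. Under any schedule, iteration (1) and the output $\ell$ therefore pass to the quotients $Z_i=U_i/N_i$. From now on we work in these spaces.

For $z\in\mathcal R$,
$$\hat S_i^sz-z=\sum_{j<s}\Phi_{ii}^j(\hat S_iz-z).$$
Applying $\ell S_{j_r}\cdots S_{j_1}$ to the left side gives a difference of two outputs of the method. By (2), this is at most $2C$ in absolute value. These functionals separate the points of the finite-dimensional space $Z_i$, and the vectors $\hat S_iz-z$ span it. So $\sum_{j<s}\Phi_{ii}^j$ is bounded on $Z_i$, uniformly in $s$. Consequently,
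$$\text{every eigenvalue }\zeta\text{ of }\Phi_{ii}\text{ on }Z_i\text{ has }|\zeta|\le1\text{ and }\zeta\ne1.\tag{12}$$

On the quotients we can thus define $h_i=(I-\Phi_{ii})^{-1}g_i$, $M_{ij}=(I-\Phi_{ii})^{-1}\Phi_{ij}$, and
$$c_w=\ell M_{i_ti_{t-1}}\cdots M_{i_1i_0}h_{i_0}.$$
The power series of $\langle v,Y_w(\lambda)\rangle$ at 0 does not change if (11) is computed in the quotients. So this rational function is regular at 1, with value $c_w$. Taking constant Laurent terms gives $c_w=\langle v,y_w\rangle$.

**Step 3: the schedule.** Fix $t\ge1$, and choose $\eta_w\in\{0,1\}$ for each walk of length $t$. A *burst* at node $i$ is a run of consecutive updates of $i$ alone, all reading the same states from the neighbors. Its *result* is the final state of $i$. The schedule has $t+1$ phases.

- In phase 0, each node performs one burst, reading its neighbors' initial states.
- Phase $r\in[t]$ starts with one synchronous iteration. Then, for each walk $(i_r,\dots,i_t)$ of length $t-r$, node $i_r$ performs one burst.
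- If $r\ge2$, this burst reads from each neighbor $j$ the result of the burst for $(j,i_r,\dots,i_t)$.
- If $r=1$, it reads the phase-0 result of $j$ when $\eta_{(j,i_1,\dots,i_t)}=1$, and $z_j^0=0$ otherwise.

After phase $t$ the schedule is synchronous, so it is partially asynchronous.

Let $b_r$ be the index just after the synchronous iteration of phase $r$. Then $k^1\le b_1$. For $r\ge2$, every update from the start of phase $r$ on has read indices at least $b_{r-1}$. By induction, $k^r\le b_r$. So by (2), the output after the last burst is within $Ce^{-t/T}$ of $\langle v,x^\star\rangle$, whatever the lengths of the bursts.

Now draw these lengths independently as $1+\operatorname{Binomial}(n_0,\frac12)$. A burst at node $i$ with initial state $z_i$ and inputs $u_j$ has expected result
$$Q_i\,\mathbb Ez_i+(I-Q_i)\Big(h_i+\sum_{j\in\mathcal N_i}M_{ij}\,\mathbb Eu_j\Big),\qquad Q_i=\Phi_{ii}\Big(\frac{I+\Phi_{ii}}2\Big)^{n_0}.$$
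By (12), $Q_i\to0$ as $n_0\to\infty$. The numbers of bursts and of synchronous iterations in the phases do not depend on $n_0$. So the expected final output tends to $\sum_{|w|<t}c_w+\sum_{|w|=t}\eta_wc_w$, and
$$\Big|\langle v,x^\star\rangle-\sum_{|w|<t}c_w-\sum_{|w|=t}\eta_wc_w\Big|\le Ce^{-t/T}.$$

Taking $\eta=0$ gives the first inequality in (5). Comparing $\eta_w=1_{\{c_w>0\}}$ with $\eta_w=1_{\{c_w<0\}}$ gives the second. The case $t=0$ follows from the case $t=1$ and $\|x^\star\|\le1\le C$. ∎

### E. Proof of Theorem 4

We need two auxiliary facts. The first is a standard uncertainty principle for random orthogonal matrices; see [21]. Fix $\eta=e^{-13}$.

**Lemma 2.** There is a $c_0>0$ such that, whenever $r=\lfloor c_0q\rfloor\ge1$, some orthogonal $q\times q$ matrix $U$ has all its $r\times r$ principal submatrices of norm at most $\eta$.

*Proof.* For Haar-distributed $U$ and unit vectors $x,y$, we have $\Pr(|x^TUy|>\eta/2)\le2e^{-q\eta^2/8}$. The unit sphere of $\mathbb R^r$ has a $\frac14$-net with at most $9^r$ points. The norm of a matrix is at most twice the maximum of its bilinear form over pairs of net points. So the failure probability is at most
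$$2\binom qr81^re^{-q\eta^2/8}\le2\exp\Big(q\big(c_0\log(81e/c_0)-\eta^2/8\big)\Big).$$
Since $q\ge1/c_0$, this is below 1 for small $c_0$. ∎

The second fact says that a signed mixture of permutations of polynomial size behaves exactly like a free group. Its proof is the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel [19], applied to Nica's counting formula [20].

**Lemma 3.** Let $l\ge1$, $D=l^2+l$, and $N_1=4D^2$. There are real weights $\alpha_N$, $N_1\le N\le N_1^2$, with $\sum_N|\alpha_N|\le2$ and the following property. Let $\pi$ be a word of length at most $l$ in independent uniform permutations of $[N]$ and their inverses. Then $\sum_N\alpha_N\Pr_N(\pi(1)=1)$ equals 1 if $\pi$ reduces to the empty word, and 0 otherwise.

*Proof.* We may assume that $\pi$ is reduced. Follow the point 1 through the letters of $\pi$, and record which of the visited points coincide. Such a pattern is a connected labelled graph with $V$ vertices and $E\le l$ edges, of which $E_\sigma$ carry the label $\sigma$. With $x=1/N$, a realizable pattern has probability
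$$\frac{(N-1)\cdots(N-V+1)}{\prod_\sigma N(N-1)\cdots(N-E_\sigma+1)}=x^{E-V+1}\frac{\prod_{j<V}(1-jx)}{\prod_\sigma\prod_{j<E_\sigma}(1-jx)}.$$
Let $g(x)=\prod_{j\le l}(1-jx)^l$. Then $g(1/N)\Pr_N(\pi(1)=1)=F_\pi(1/N)$ for a polynomial $F_\pi$ of degree at most $D$. If $\pi$ is empty, then $F_\pi(0)=1$. Otherwise, a trajectory that returns to 1 is a closed walk without backtracking, so $E\ge V$ and $F_\pi(0)=0$.

Let $F$ be any polynomial of degree at most $D$. On $[0,1/N_1]$, Markov's inequality gives $\max|F'|\le2D^2N_1\max|F|$. Every point of this interval is within $1/N_1^2$ of some $1/N$ with $N_1\le N\le N_1^2$. Hence
$$|F(0)|\le\max|F|\le2\max_N|F(1/N)|.$$
By the Hahn–Banach theorem, there are weights with $\sum_N|\alpha_N'|\le2$ and $F(0)=\sum_N\alpha_N'F(1/N)$ for all such $F$. Take $\alpha_N=\alpha_N'g(1/N)$, noting that $0<g(1/N)\le1$. ∎

**Step 1: groups.** Let $q=\lfloor\min\{M,\kappa\}/2\rfloor\ge\min\{M,\kappa\}/4$. Merge the given sets into $2q$ *groups* of $\lfloor M/(2q)\rfloor$ sets each. Trim the groups to a common size $s\ge n/(12q)$, and index them by $[q]\times\{0,1\}$. Define
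$$\kappa'=\frac{(\kappa-1)s}n\ge\frac\kappa{24q},$$
and let $\theta>0$ solve $\cosh\theta=1+1/\kappa'$. Then
$$\theta\le\sqrt{2/\kappa'}\le\sqrt{48q/\kappa}<5.\tag{13}$$
If $c_0q\ge1$, take $r$ and $U$ from Lemma 2. Otherwise take $r=1$ and $U=I$. In both cases $r\ge c_0q/2$. Let $H$ be a large integer, and put $k=2H$ and $t=H\delta r$.

**Step 2: the problem.** The variable $x$ consists of *levels* $x_{(0)},\dots,x_{(k)}\in\mathbb R^q\otimes\mathbb R^N$. Levels $j-1$ and $j$ are joined by $q$ parallel *links* $(j,c)$, $c\in[q]$. Link $(j,c)$ is owned by group $(c,\,j\bmod2)$ and carries an independent uniform $N\times N$ permutation matrix $\sigma_{j,c}$. Let
$$E_c=e_ce_c^T\otimes I,\qquad G_j=\sum_c(e_ce_c^TU)\otimes\sigma_{j,c}.$$
Each $G_j$ is orthogonal. Define the symmetric matrix $P_{j,c}$ by
$$x^TP_{j,c}x=\tfrac12\|E_c(x_{(j)}-G_jx_{(j-1)})\|^2.$$
It is an orthogonal projection.

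For a node $i$ in a group, let $P_i$ be the sum of the $P_{j,c}$ over the links that the group owns. These act on disjoint pairs of levels, so $P_i$ is an orthogonal projection. For all other nodes, let $P_i=0$. Let $b=e_1\otimes e_1$, placed at level 0, and consider problem (4).

Its solution satisfies $(I+\kappa'\sum_{j,c}P_{j,c})x^\star=b$. Thus $x^\star_{(j)}=\beta_jG_j\cdots G_1b$, where $(I+\frac{\kappa'}2\Lambda)\beta=e_0$ and $\Lambda$ is the Laplacian of the path $0,\dots,k$. Here $\beta_j$ is proportional to $\cosh(\theta(k-j+\frac12))$, and $\sum_j\beta_j=1$. In particular $\beta_j\le e^{\theta k}\beta_k$. For the unit vector $v=G_k\cdots G_1b$ at level $k$, we get
$$\langle v,x^\star\rangle=\beta_k\ge\frac{e^{-2\theta H}}{2H+1}.\tag{14}$$
The number $\beta_k$ does not depend on $N$ or on the permutations. We decompose $v$ over *routes* $a\in[q]^k$:
$$v=\sum_av_a,\qquad v_a=E_{a_k}G_k\cdots E_{a_1}G_1b.$$

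**Step 3: a walk contributes only along routes that it can follow.** Apply Lemma 3 with $l=t+k$, and write $\tilde{\mathbb E}=\sum_N\alpha_N\mathbb E_N$. Then $\tilde{\mathbb E}1=1$ and $|\tilde{\mathbb E}X|\le2\sup|X|$.

Fix a walk $w$ with $|w|<t$. Call a route $a$ *feasible* if $w$ visits the owners of $(1,a_1),\dots,(k,a_k)$ in this order. We claim that
$$\tilde{\mathbb E}\langle v_a,y_w\rangle=0\quad\text{if } a\text{ is not feasible}.\tag{15}$$

On the factor $\mathbb R^N$, the diagonal blocks of $P_{j,c}$ act as the identity, and its off-diagonal blocks act as $\sigma_{j,c}^{\pm1}$. So the level-$k$ part of $P_{w,I}b$ is a sum of terms $u\otimes\pi e_1$. Here $u\in\mathbb R^q$ depends neither on $N$ nor on the permutations. The word $\pi$ has length at most $t$, and $w$ visits the owners of its letters in the order in which they act.

Likewise, $v_a=u'\otimes\sigma_ae_1$ with a fixed $u'$ and $\sigma_a=\sigma_{k,a_k}\cdots\sigma_{1,a_1}$. By Lemma 3 applied to $\sigma_a^{-1}\pi$, a term contributes to (15) only if $\pi$ reduces to $\sigma_a$. In that case $\sigma_a$ is a subsequence of $\pi$, so $a$ is feasible. Since the $\gamma_{w,I}$ do not depend on the problem, (15) follows.

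**Step 4: the feasible routes carry little of $v$.** We construct a set $\mathcal A_w$, depending only on $w$ and containing all feasible routes, such that
$$\psi_w=\sum_{a\in\mathcal A_w}v_a\quad\text{satisfies}\quad\|\psi_w\|\le(8\eta)^H\tag{16}$$
for all $N$ and all permutations.

Cut $w$ into $H$ consecutive *windows* of at most $\delta r$ positions. Groups are at distance at least $\delta$, so a window meets at most $r$ groups.

Suppose first that $c_0q<1$. Then each window meets at most one group. Consecutive links of a route have different owners and $k>H$, so no route is feasible. Take $\mathcal A_w=\emptyset$.

Otherwise, let $S_h\subseteq[q]$ contain the first indices of the groups met in window $h$, so that $|S_h|\le r$. Let $\mathcal A_w$ be the set of routes for which there are $h_1\le\dots\le h_k$ with $a_j\in S_{h_j}$. It contains all feasible routes.

Choose the $h_j$ greedily, with $h_0=1$ and $h_j=\min\{h\ge h_{j-1}:a_j\in S_h\}$. This partitions $\mathcal A_w$ into at most $\binom{k+H-1}k\le8^H$ product sets $A_1\times\dots\times A_k$, where
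$$A_j=S_{h_j}\setminus\bigcup_{h_{j-1}\le h<h_j}S_h.$$
With $E_A=\sum_{c\in A}E_c$, such a product set contributes $E_{A_k}G_k\cdots E_{A_1}G_1b$ to $\psi_w$.

At least $k-H=H$ indices $j\ge2$ have $h_j=h_{j-1}$. For each of them, $A_j$ and $A_{j-1}$ lie in the same $S_h$. Lemma 2 then gives
$$\|E_{A_j}G_jE_{A_{j-1}}\|=\|U_{A_j,A_{j-1}}\|\le\eta.$$
All other factors have norm at most 1, which proves (16).

**Step 5: conclusion.** By (15), $\tilde{\mathbb E}\langle v,y_w\rangle=\tilde{\mathbb E}\langle\psi_w,y_w\rangle$. Expand $\psi_w$ in the $qN$ coordinate vectors of level $k$, and apply the second inequality of (5) to each of them. With (16), this gives
$$\sum_{|w|<t}|\langle\psi_w,y_w\rangle|\le(8\eta)^H\,qN\cdot2Ct.$$
Now apply $\tilde{\mathbb E}$ to (14), and use the first inequality of (5):
$$\frac{e^{-2\theta H}}{2H+1}\le2Ce^{-H\delta r/T}+4C\,t\,qN_1^2\,(8\eta)^H.$$

Both $t$ and $N_1$ grow polynomially in $H$. By (13), $8\eta<e^{-10}<e^{-2\theta}$. Letting $H\to\infty$ therefore forces $\delta r/T\le2\theta$. Using (13) once more,
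$$T\ge\frac{\delta r}{2\theta}\ge\frac{c_0}{28}\,\delta\sqrt{q\kappa}\ge\frac{c_0}{56}\,\delta\min\{\kappa,\sqrt{M\kappa}\}.$$
The bound for arbitrary networks follows by taking the $n$ singletons and $\delta=1$. ∎

### F. Proof of Theorem 5

The upper bound increases with $\Delta$, so we may take $\Delta$ to be the diameter. If the number of tours is at most $\kappa$, use the better of Theorems 2 and 3. Otherwise $\Delta\kappa<3n$, and Theorem 2 gives $T\le4\Delta\kappa\le7\sqrt{n\Delta\kappa}$.

For the lower bound with $\Delta<4$, apply Theorem 4 to the complete graph.

For $\Delta\ge4$, let $\delta=\lfloor\Delta/4\rfloor\ge\Delta/8$ and $M=\lfloor(n-1)/(2\delta)\rfloor\ge2$. Attach $M$ paths of $2\delta$ nodes to a center, and attach any remaining nodes to the center as leaves. The diameter is at most $4\delta\le\Delta$, and $n\le2\delta(M+1)\le3\delta M$. So the outer halves of the paths satisfy the hypothesis of Theorem 4, which gives
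$$T\ge c\min\{\delta\kappa,\sqrt{n\delta\kappa/3}\}\ge\frac c8\min\{\Delta\kappa,\sqrt{n\Delta\kappa}\}.\qquad∎$$
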